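\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}_0}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Directionally norm attaining Lipschitz functionals]
{Directionally norm attaining Lipschitz functionals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
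We give a short and elementary proof of the theorem of Kadets, Mart\'{\i}n
and Soloviova that uniformly convex Banach spaces have the local directional
Bishop-Phelps-Bollob\'as property for Lipschitz functionals. It uses neither
Lipschitz-free spaces nor the classical Bishop-Phelps-Bollob\'as theorem.
Then we observe that the same argument works for Lipschitz compact maps with
values in an arbitrary Banach space.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Let $X\neq\{0\}$ be a real Banach space with closed unit ball $B_X$ and unit
sphere $S_X$. Bishop and Phelps \cite{BP} proved that the norm attaining
functionals are dense in $X^*$. Bollob\'as \cite{Bol} added that a functional
which almost attains its norm at some point is close to one which attains its
norm at a nearby point.

Kadets, Mart\'{\i}n and Soloviova \cite{KMS} studied these questions in the
Banach space $\Lip(X)$ of Lipschitz functions $f:X\longrightarrow\R$
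vanishing at $0$, normed by
$$
\|f\|=\sup\left\{\frac{|f(x)-f(y)|}{\|x-y\|}\,:\,x,y\in X,\ x\neq y\right\}.
$$
They showed that the functionals for which this supremum is a maximum are
never dense \cite[Theorem~2.3]{KMS}, and they proposed the following weaker
notions.

\begin{definition}[{\cite[Definition~4.2]{KMS}}]\label{def:attain}
Let $v\in X$ and $u\in S_X$. One says that $g\in\Lip(X)$ \emph{attains its
norm at the point $v$ in the direction $u$} when, for some points
$x_n\neq y_n$ of $X$,
$$
x_n\to v,\qquad y_n\to v,\qquad \frac{x_n-y_n}{\|x_n-y_n\|}\to u,\qquad
\frac{g(x_n)-g(y_n)}{\|x_n-y_n\|}\to\|g\|.
$$
\end{definition}

\begin{definition}[{\cite[Definition~4.3]{KMS}}]\label{def:BPB}
The space $X$ has the \emph{local directional Bishop-Phelps-Bollob\'as
property for Lipschitz functionals} when to each $\eps>0$ there corresponds
$\delta>0$ for which the following holds. Whenever $f\in S_{\Lip(X)}$ and
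$x\neq y$ satisfy $\frac{f(x)-f(y)}{\|x-y\|}>1-\delta$, some
$g\in S_{\Lip(X)}$ attains its norm at a point $v$ in a direction $u$, where
$$
\|g-f\|<\eps,\qquad \left\|u-\frac{x-y}{\|x-y\|}\right\|<\eps,\qquad
\dist(v,\conv\{x,y\})<\eps.
$$
\end{definition}

Their main result \cite[Theorem~5.3]{KMS} is that all uniformly convex spaces
have this property. The original proof has three stages. First, the
Bishop-Phelps-Bollob\'as theorem is applied in the Lipschitz-free space over
$X$, and the resulting element of that space is turned into a sequence of
pairs of points by a convexity argument \cite[Lemma~4.1]{KMS}. Second, the
positions and directions of these pairs are controlled with a test function,
the average of a supporting functional and a tent function. Third, since the
pairs need not converge, the whole procedure is iterated
\cite[Lemma~4.4]{KMS}. The only other proof we know is that of the
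vector-valued extension by Choi, Choi and Mart\'{\i}n
\cite[Theorem~4.1]{CCM}, which also passes through the Lipschitz-free space.

The point of this note is that the first stage is unnecessary. If one
\emph{adds} a small multiple of the test function to $f$, then every pair
which almost norms the sum must almost norm the test function, so its
position and direction are under control automatically. The required
functional is then obtained by summing a series and normalizing, and the
verification comes down to one chain of inequalities.

The test function, up to inessential changes, and the passage to a short
subsegment are taken from \cite{KMS}. Producing norm attainment by a series
of perturbations, each peaking where the previous sum is almost maximal, is
an idea of Lindenstrauss \cite{Lin}. It also underlies the variational
principle of Borwein and Preiss \cite{BorPre}. For Bishop-Phelps-Bollob\'as
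theorems on operators and bilinear forms over uniformly convex spaces see
\cite{ABGM, KimLee}, and for a variational approach which includes non-linear
maps see \cite{Bac1, Bac2}. None of these results is used below: we only need
the Hahn-Banach theorem and the completeness of $X$ and $\Lip(X)$.

Section~\ref{sec:prel} fixes the notation, and section~\ref{sec:main}
contains the proof. In section~\ref{sec:vector}, which is not needed for the
main theorem, we remove the hypothesis on the range space from
\cite[Theorem~4.1]{CCM}.

\section{A preliminary observation}\label{sec:prel}

By a \emph{pair} we mean an ordered pair $p=(x,y)$ of distinct points of $X$.
Its \emph{length} is $\|x-y\|$, its \emph{direction} is
$\frac{x-y}{\|x-y\|}$, and the \emph{slope} of a function $f$ on $p$ is
$$
f[p]=\frac{f(x)-f(y)}{\|x-y\|}.
$$
The slope is linear in $f$ and vanishes on constants. Reversing a pair
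changes the sign of the slope, so $\|f\|=\sup_p f[p]$ for $f\in\Lip(X)$.

\begin{lemma}\label{lem:short}
Given $f\in\Lip(X)$, a pair $p=(x,y)$ and $r>0$, there is a pair $q$ of
points of $\conv\{x,y\}$ which has length at most $r$, has the same direction
as $p$, and satisfies $f[q]\ge f[p]$.
\end{lemma}

\begin{proof}
Cut the segment into equal pieces of length at most $r$, oriented like $p$.
Then $f[p]$ is the arithmetic mean of the slopes of $f$ on the pieces.
\end{proof}

\section{The theorem for uniformly convex spaces}\label{sec:main}

The \emph{modulus of convexity} of $X$ is the non-decreasing function
$\delta_X:(0,2]\longrightarrow[0,1]$ given by
$$
\delta_X(r)=\inf\left\{1-\left\|\frac{a+b}{2}\right\|\,:\,
a,b\in B_X,\ \|a-b\|\ge r\right\},
$$
and $X$ is \emph{uniformly convex} when $\delta_X$ is strictly positive.

\begin{theorem}[Kadets, Mart\'{\i}n, Soloviova]\label{th:main}
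If $X$ is uniformly convex, then it has the local directional
Bishop-Phelps-Bollob\'as property for Lipschitz functionals. For
$\eps\in(0,1]$ one may take
$\delta=\frac{\eps}{12}\,\delta_X\!\left(\frac{\eps}{6}\right)$.
\end{theorem}

\begin{proof}
It suffices to consider $\eps\in(0,1]$. For $n\ge1$ put $r_n=\eps/6^{n}$ and
$\delta_n=\frac12 r_n\delta_X(r_n)$. Then $\sum_n r_n=\eps/5$,
$\delta_1=\delta$, and $\{\delta_n\}$ decreases to $0$. Let $f$, $x$, $y$ be
as in Definition~\ref{def:BPB}.

We define functionals $f_n\in\Lip(X)$ and pairs $p_n=(x_n,y_n)$, with
directions $u_n$, such that
\begin{equation}\label{eq:choice}
\|x_n-y_n\|\le r_n\qquad\text{and}\qquad f_n[p_n]>\|f_n\|-\delta_n.
\end{equation}
Let $f_1=f$ and obtain $p_1$ from $(x,y)$ by Lemma~\ref{lem:short}, so that
$x_1\in\conv\{x,y\}$ and $u_1=\frac{x-y}{\|x-y\|}$. Given $f_n$ and $p_n$,
pick $x_n^*\in S_{X^*}$ with $x_n^*(u_n)=1$, consider the tent function
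$F_n(z)=\max\{r_n-\|z-x_n\|,0\}$, and set
$$
h_n=x_n^*+F_n-F_n(0),\qquad f_{n+1}=f_n+r_nh_n.
$$
Let $p_{n+1}$ be any pair satisfying \eqref{eq:choice} for the index $n+1$.
One exists by the definition of $\|f_{n+1}\|$ and Lemma~\ref{lem:short}.

Both $x_n^*$ and $F_n$ are $1$-Lipschitz and have slope $1$ on $p_n$, so
$\|h_n\|=h_n[p_n]=2$. Using \eqref{eq:choice} for $n+1$ and then for $n$, we
get
\begin{equation}\label{eq:chain}
\begin{split}
\|f_n\|+r_nh_n[p_{n+1}]&\ge f_{n+1}[p_{n+1}]>\|f_{n+1}\|-\delta_n\\
&\ge f_{n+1}[p_n]-\delta_n>\|f_n\|+2r_n-2\delta_n.
\end{split}
\end{equation}
Therefore
$$
x_n^*(u_{n+1})+F_n[p_{n+1}]=h_n[p_{n+1}]>2-\delta_X(r_n).
$$
Each summand on the left is at most $1$, so each exceeds
$1-\delta_X(r_n)\ge0$. For the first one this gives
$\left\|\frac{u_n+u_{n+1}}{2}\right\|\ge
x_n^*\left(\frac{u_n+u_{n+1}}{2}\right)>1-\delta_X(r_n)$, and for the second
one it gives $F_n(x_{n+1})>F_n(y_{n+1})\ge0$. By the definitions of
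$\delta_X$, $F_n$ and $f_{n+1}$, respectively,
$$
\|u_{n+1}-u_n\|<r_n,\qquad \|x_{n+1}-x_n\|<r_n,\qquad
\|f_{n+1}-f_n\|=2r_n.
$$

Hence $u_n\to u\in S_X$, $x_n\to v\in X$ and $f_n\to f_\infty\in\Lip(X)$,
with
$$
\|u-u_1\|\le\frac{\eps}{5},\qquad \|v-x_1\|\le\frac{\eps}{5},\qquad
\|f_\infty-f\|\le\frac{2\eps}{5}.
$$
In particular $f_\infty\neq0$. By \eqref{eq:choice}, also $y_n\to v$ and
$$
\|f_\infty\|\ge f_\infty[p_n]>\|f_n\|-\delta_n-\|f_\infty-f_n\|
\longrightarrow\|f_\infty\|.
$$
So $g=f_\infty/\|f_\infty\|$ attains its norm at the point $v$ in the
direction $u$. Finally, as $\|f\|=1$,
\begin{equation*}
\|g-f\|\le\bigl|1-\|f_\infty\|\bigr|+\|f_\infty-f\|
\le2\|f_\infty-f\|<\eps.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The proof in \cite{KMS} requires $\delta<\delta_X(\eps)^2/8$. For a Hilbert
space of dimension at least two this bound is of order $\eps^4$, while the
value in Theorem~\ref{th:main} is of order $\eps^3$.
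\end{remark}

\section{An extension to Lipschitz compact maps}\label{sec:vector}

Let $Y$ be a real Banach space and let $\Lip(X,Y)$ be the Banach space of
Lipschitz maps $f:X\longrightarrow Y$ vanishing at $0$. The slopes $f[p]$ are
now vectors of $Y$, and $\|f\|=\sup_p\|f[p]\|$. A map is \emph{Lipschitz
compact} when its set of slopes is relatively compact. The conclusion below
for Lipschitz compact maps was obtained in \cite[Theorem~4.1]{CCM} under the
assumption that the pair formed by the Lipschitz-free space over $X$ and the
space $Y$ has the Bishop-Phelps-Bollob\'as property for compact operators.
Here $Y$ is arbitrary.

\begin{prop}\label{prop:vector}
Let $X$ be uniformly convex, $\eps\in(0,1]$ and
$\delta=\frac{\eps}{12}\,\delta_X\!\left(\frac{\eps}{6}\right)$. Suppose that
$f\in S_{\Lip(X,Y)}$ and a pair $p=(x,y)$ satisfy $\|f[p]\|>1-\delta$. Then
there are $g\in S_{\Lip(X,Y)}$, $v\in X$ and $u\in S_X$ satisfying the three
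displayed inequalities of Definition~\ref{def:BPB}, and there are pairs
$p_n=(x_n,y_n)$ with directions $u_n$, such that
$$
x_n\to v,\qquad y_n\to v,\qquad u_n\to u,\qquad \|g[p_n]\|\to1.
$$
If $f$ is Lipschitz compact, one can arrange in addition that $g$ is
Lipschitz compact and that $\{g[p_n]\}$ converges to a vector of $S_Y$.
\end{prop}

\begin{proof}
By the triangle inequality, Lemma~\ref{lem:short} holds for norms of slopes.
Repeat the construction in the proof of Theorem~\ref{th:main} with
$\|f_n[p_n]\|$ in place of $f_n[p_n]$ in \eqref{eq:choice}, with the same
formula for the real-valued function $h_n$, and with
$$
f_{n+1}=f_n+r_nh_n(\cdot)\,e_n,\qquad\text{where } e_n\in S_Y
\text{ and } f_n[p_n]=\|f_n[p_n]\|\,e_n.
$$
Condition \eqref{eq:choice} is now unaffected by reversing the pair, so we
may choose $p_{n+1}$ with $h_n[p_{n+1}]\ge0$. Then
$$
\|f_{n+1}[p_{n+1}]\|\le\|f_n\|+r_nh_n[p_{n+1}]
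\quad\text{and}\quad
\|f_{n+1}[p_n]\|=\|f_n[p_n]\|+2r_n.
$$
Thus \eqref{eq:chain} holds with the slopes of $f_{n+1}$ replaced by their
norms. The rest of that proof, with $\|f_\infty[p_n]\|$ in place of
$f_\infty[p_n]$, gives the first assertion.

All slopes of $f_\infty-f$ lie in the compact set
$\left\{\sum_n t_nr_ne_n\,:\,|t_n|\le2\text{ for all }n\right\}$. So if $f$
is Lipschitz compact, then so is $g=f_\infty/\|f_\infty\|$, and it remains to
pass to a subsequence along which $\{g[p_n]\}$ converges.
\end{proof}

\end{document}
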